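\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\A}{\mathscr{A}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\JJ}{\mathscr{J}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ba}{\mathbf{a}}

\title[Logarithmic Comparison in Arbitrary Rank]{Logarithmic Comparison Theorems for Hyperplane Arrangements with Coefficients of Arbitrary Rank}
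\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
Bath proved that twisted logarithmic forms compute the cohomology of rank one local systems on an arrangement complement. We determine what becomes of this for unitary local systems of any rank, and so for all finite covers of the complement. The Logarithmic Comparison Theorem always holds up to a shift: the cohomology is the image of the map between the cohomologies of two logarithmic complexes, whose pole orders depend only on the ambient dimension. For arrangements of rank at most three no shift is needed. In rank four the unshifted statement is false, even for finite monodromy and even if the residues are required to be very negative. We also prove the unshifted theorem in every dimension for locally free logarithmic connections, under Bath's arithmetic conditions. For Fuchsian systems this includes the algebraic version for non-central arrangements.
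\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f=f_1\cdots f_d\in R=\C[x_1,\dots,x_n]$ define a reduced arrangement $\A=H_1\cup\dots\cup H_d$ in $X=\C^n$, with complement $U$. A local system $\V$ on $U$ consists of the flat sections of a unique regular algebraic connection $(M,\nabla)$, where $M$ is a projective $R[1/f]$-module. By Deligne \cite{Deligne}, the complex $\Omega_R^\bullet\otimes M$ computes $H^\bullet(U,\V)$. Each \emph{logarithmic lattice} $N\subseteq M$ (Definition \ref{def-lattice}) determines a subcomplex of logarithmic forms in the sense of K.~Saito \cite{Saito}:
\begin{equation}\label{eqn-comparison}
(\Omega_R^\bullet(\log\A;N),\nabla)\hookrightarrow(\Omega_R^\bullet\otimes M,\nabla).
\end{equation}
The \emph{algebraic Logarithmic Comparison Theorem} for $N$ asserts that \eqref{eqn-comparison} is a quasi-isomorphism. The \emph{analytic} one asserts this for the associated complexes of analytic sheaves.

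If $\V$ has rank one then $N=R\cdot f_1^{\lambda_1}\cdots f_d^{\lambda_d}$. Here Bath \cite{Bath} proved the analytic theorem, and the algebraic theorem for central $\A$, provided that every edge $E$ of $\A$ satisfies
\begin{equation}\label{eqn-bath}
\sum_{H_k\supseteq E}\lambda_k\notin\Z_{\geq\min\{2,\rank(E)\}}.
\end{equation}
He deduced Terao's conjecture on the untwisted case. His theorem reduces the cohomology of every finite \emph{abelian} cover of $U$ to linear algebra on logarithmic forms.

Other finite covers require local systems of higher rank. These are unitary, and they have a canonical lattice: the \emph{Deligne lattice} $N(\V)$, whose residues have eigenvalues in $(-1,0]$. In rank one, \eqref{eqn-bath} holds for $f^{-c}N(\V)$ whenever $c\geq0$. This suggests the following.

\begin{question}\label{question}
Let $\V$ be unitary. Does the Logarithmic Comparison Theorem hold for $N(\V)$? If not, does it hold for $f^{-c}N(\V)$, with $c$ depending only on $n$?
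\end{question}

We answer both parts in every dimension. First, a version with a uniform shift is always true.

\begin{theorem}[Shifted Logarithmic Comparison Theorem]\label{thm-shift}
Let $\A\subseteq\C^n$ be central, let $\V$ be unitary of any rank, and let $c\geq n$ be an integer. Then the natural map
\[
H^p\big(\Omega_R^\bullet(\log\A;f^{-c}N(\V))\big)\to H^p(U,\V)
\]
is surjective, and it has the same kernel as
\[
H^p\big(\Omega_R^\bullet(\log\A;f^{-c}N(\V))\big)\to H^p\big(\Omega_R^\bullet(\log\A;f^{-c-n-1}N(\V))\big).
\]
For arbitrary $\A$, the same holds for the cohomology sheaves of the analytic complexes.
\end{theorem}

The pole orders depend neither on $\A$ nor on $\V$. For arrangements of small rank, in particular for line arrangements, the shift can be removed.

\begin{theorem}[Unitary Logarithmic Comparison Theorem]\label{thm-three}
Let $\V$ be unitary and let $\ba\in\mathbb R^d$ satisfy
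\[
\sum_{H_k\supseteq E}a_k<\min\{2,\rank(E)\}
\]
for every edge $E$. Let $N(\V,\ba)$ be the lattice whose residue along $H_k$ has eigenvalues in $(a_k-1,a_k]$. Then the analytic Logarithmic Comparison Theorem holds for $N(\V,\ba)$ away from the edges of rank at least four. The algebraic one holds if $\A$ is central of rank at most three.
\end{theorem}

In rank four both parts of Question \ref{question} have a negative answer.

\begin{theorem}\label{thm-fail}
For every integer $c\geq0$ there are a central arrangement in $\C^4$, defined over $\mathbb Q$, and a local system $\V$ with finite monodromy on its complement, such that the algebraic and analytic Logarithmic Comparison Theorems both fail for $f^{-c}N(\V)$.
\end{theorem}

The analytic statement is local, so products with coordinate hyperplanes give such examples in every rank greater than four. Thus some shift is necessary in Theorem \ref{thm-shift}, and the bound on the rank in Theorem \ref{thm-three} is sharp.

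What distinguishes rank one local systems is that their lattices are free. For such lattices Bath's theorem extends without change of form.

\begin{theorem}\label{thm-free}
Let $N$ be a locally free logarithmic lattice in any regular connection. Suppose that for each $x\in\A$, with $E$ the smallest edge containing $x$, the Euler field centered at $x$ has no eigenvalue in $\Z_{\geq\min\{2,\rank(E)\}}$ on the fiber of $N$ at $x$. Then the analytic Logarithmic Comparison Theorem holds for $N$. The algebraic one holds if $\A$ is central. It also holds, for any $\A$, if $N$ is Fuchsian: $N=R^r$ and $\nabla=d+\sum A_k\,d\log f_k$ with constant matrices $A_k$.
\end{theorem}

For a Fuchsian system the hypothesis concerns the eigenvalues of $\sum_{H_k\supseteq E}A_k$. The case $r=1$ removes the centrality assumption from the algebraic twisted theorem, a point left open in \cite[\S3.2]{Bath}. Corollary \ref{cor-D} gives a consequence for $\mathscr D_X$-modules.

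Before \cite{Bath}, the untwisted theorem was known for locally quasi-homogeneous free divisors \cite{CNM} and for tame arrangements \cite{WY}. Locally free connections of higher rank along free divisors are treated in \cite{CN}. Our reduction to sheaf cohomology on projective space adapts the induction of \cite{CNM,Bath}, in the shorter form given by Bath and M.~Saito \cite{BS}. Given this reduction, Theorem \ref{thm-free} follows directly from Bath's bound on Castelnuovo--Mumford regularity.

That bound is proved by deleting hyperplanes, and it does not apply to a lattice that is not free. We use $L^2$ vanishing instead. Theorem \ref{thm-shift} is in the spirit of the pole order bounds furnished by Hodge theory (compare \cite{MP}), although we prove it directly. For Theorem \ref{thm-fail} we use the Kummer covers of Hirzebruch \cite{Hirzebruch} to build a Deligne lattice on $\PP^3$ with a very negative quotient along a line. The underlying phenomenon is the failure of Kodaira vanishing on normal threefolds, first observed in \cite{GR}.

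The results have limits. We do not treat non-unitary local systems whose lattices are not locally free, and we do not claim that the numbers $n$ and $n+1$ in Theorem \ref{thm-shift} are optimal. Nor do the results decide whether twisted cohomology is combinatorial.

Section 2 contains the reduction to projective space and the vanishing statements. Section 3 proves Theorems \ref{thm-shift}, \ref{thm-three} and \ref{thm-free}. Section 4 proves Theorem \ref{thm-fail}.

\section{Logarithmic Lattices and Local Cohomology}

\subsection{Terminology and Background}

An \emph{edge} is a nonempty intersection of hyperplanes of $\A$, and its rank is its codimension. We use the theory of regular connections from \cite[Chapter II]{Deligne}.

\begin{define}\label{def-lattice}
A \emph{logarithmic lattice} is a finitely generated reflexive $R$-submodule $N\subseteq M$ that is stable under $\Der_R(-\log\A)$ and satisfies $N[1/f]=M$. We set
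\[
\Omega_R^p(\log\A;N)=\big(\Omega_R^p(\log\A)\otimes_RN\big)^{\vee\vee}\subseteq\Omega_R^p\otimes M.
\]
The \emph{exponents} of $N$ along $H_k$ are the eigenvalues of the residue of $\nabla$ at the generic point of $H_k$.
\end{define}

Membership in $\Omega_R^p(\log\A;N)$ is tested at the generic points of the $H_k$, so these modules form a subcomplex. If $N$ is locally free the double dual is unnecessary.

Suppose $\V$ is unitary. Near a smooth point of $\A$ on $H_k$, the connection has an analytic frame $f_k^{\rho_i}v_i$, where $\rho_i\in\mathbb R$ and the $v_i$ are orthonormal multivalued flat sections. The lattice $N(\V,\ba)$ is generated there by the frame with $\rho_i\in(a_k-1,a_k]$, and $N(\V)=N(\V,\mathbf 0)$. We write $\V f^{\ba}$ for the unitary local system of $\nabla+\sum a_k\,d\log f_k$. With this notation
\begin{equation}\label{eqn-twist}
N(\V)f^{\ba}=N(\V f^{\ba},\ba).
\end{equation}

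Now let $\A$ be central, with Euler field $\theta$, and let $\V$ be arbitrary. Write $\PP=\PP^{n-1}$ and $\mm=(x_1,\dots,x_n)$. Since $U\simeq\C^\star\times\PP(U)$, the module $M$ is the direct sum of the generalized eigenspaces of $\nabla_\theta$. We call the eigenvalues \emph{weights}, and we give $dx_i$ weight one. Every logarithmic lattice is graded, and so are its modules of logarithmic forms and their local cohomology. If $\V$ is unitary then $\nabla_\theta$ is semisimple and the weights are real.

When $\nabla_\theta$ is semisimple, $\iota_\theta$ anticommutes with $\nabla$ in weight zero. The weight zero part of either complex in \eqref{eqn-comparison} then splits as a direct sum of complexes
\begin{equation}\label{eqn-split}
B^\bullet\oplus(d\log f_1\wedge B^{\bullet-1}),\qquad B^\bullet=\ker\iota_\theta.
\end{equation}
Any $f_k$ may be used here in place of $f_1$.

We will need the following theorem of Bath, proved by the method of \cite{DS}.

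\begin{theorem}[{\cite[\S2.4]{Bath}}]\label{thm-reg}
If $\A$ is central, essential and reduced, then each $\Omega_R^p(\log\A)$ has regularity at most zero. That is, $H^q_\mm(\Omega_R^p(\log\A))_j=0$ for $j>-q$.
\end{theorem}

\subsection{Local Models}

\begin{lemma}\label{lem-model}
Let $N$ be a logarithmic lattice and let $x\in\A$. Let $\A_x$ be the essential central arrangement determined by the hyperplanes through $x$. There is a logarithmic lattice $N_x$ along $\A_x$, the \emph{local model} at $x$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Near $x$, the lattice $N$ with its connection is analytically isomorphic to the pullback of $N_x$ by the linear projection.
\item The analytic stalk of \eqref{eqn-comparison} at $x$ is quasi-isomorphic to the algebraic inclusion \eqref{eqn-comparison} for $N_x$, and to the weight zero part of the latter.
\item If $\A$ is central and $x=0$, then these are also quasi-isomorphic to the algebraic inclusion for $N$.
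\end{enumerate}
The identifications are compatible with the inclusions $N\subseteq f^{-1}N$.
\end{lemma}

\begin{proof}
Put $x$ at the origin and discard the hyperplanes that miss it. The restriction of $\V$ to a small ball extends to the complement of the remaining hyperplanes. Let $M'$ be the regular connection of this extension. Regular meromorphic extensions are unique, so $M$ and $M'$ have the same analytic germ at $0$.

Choose a graded logarithmic lattice $P\subseteq M'$ whose germ $P^{\mathrm{an}}$ contains the germ $N^{\mathrm{an}}$. Because $N^{\mathrm{an}}$ is stable under $\nabla_\theta$, each homogeneous component of one of its elements lies in $N^{\mathrm{an}}+\mm^iP^{\mathrm{an}}$ for all $i$. By Krull's intersection theorem the component lies in $N^{\mathrm{an}}$. By the same theorem, the graded module $N'=N^{\mathrm{an}}\cap P$ generates $N^{\mathrm{an}}$. It is a logarithmic lattice, since for graded modules this can be checked on the analytic germ at $0$.

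Let $z$ be coordinates along the smallest edge through $x$. The operators $\nabla_{\partial_{z_i}}$ lower weights, so they are locally nilpotent on $N'$. Hence $N'=N_x[z]$, where $N_x$ is their common kernel. This proves (a).

The Lie derivative $\nabla\iota_\theta+\iota_\theta\nabla$ is homotopic to zero. On logarithmic forms of weight $w$ it equals $w+\nu$, where $\nu$ is a nilpotent $R$-linear map. For $w\neq0$ its inverse is the finite sum $\sum_i(-\nu)^iw^{-i-1}$. Applied to each homogeneous term of a convergent series, this inverse preserves convergence. So both the algebraic logarithmic complex of $N'$ and its analytic stalk are quasi-isomorphic to their common weight zero part. The same holds for the meromorphic complexes, which are increasing unions of logarithmic ones. The variables $z$ are removed by the K\"unneth formula. In case (c) we have $N'=N$.
\end{proof}

If $N$ is locally free then $N_x$ is free. If $N=N(\V,\ba)$ with $\V$ unitary, then $N_x$ has the same form, with the same $a_k$.

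\begin{proposition}\label{prop-proj}
Let $\A$ be central and essential, with $n\geq2$. Suppose that the analytic Logarithmic Comparison Theorem holds for $N$ on a punctured neighborhood of $0$. Let $\KK^p$ be the coherent sheaf on $\PP$ of weight zero sections of $\Omega_R^p(\log\A;N)$. Then there is a spectral sequence
\[
E_1^{p,q}=H^q(\PP,\KK^p)\Longrightarrow H^{p+q}(U,\V),
\]
whose edge map $E_2^{p,0}\to H^p(U,\V)$ is the map induced by \eqref{eqn-comparison}.
\end{proposition}

\begin{proof}
Represent a point of $\PP$ by some $x$ in the punctured neighborhood, and choose a linear form $t$ with $t(x)=1$. The grading shows that, analytically near $x$, the lattice $N$ is pulled back from its restriction to the slice $\{t=1\}$. By Lemma \ref{lem-model}, this restriction satisfies the analytic theorem at $x$.

Decompose $N[1/t]$ by weights modulo $\Z$. Its weight zero part $N'$ is then a direct summand of the restriction to the slice. On the chart $\{t\neq0\}\subseteq\PP$, the complex $\KK^\bullet$ is, up to a shift of degree, the cone of the flat endomorphism $\nabla_\theta$ of the logarithmic complex of $N'$. The same description holds with arbitrary poles along $\A$. Hence $\KK^\bullet\to\KK^\bullet(\star\A)$ is a quasi-isomorphism in the analytic topology. By GAGA it induces an isomorphism on algebraic hypercohomology.

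Since $\PP(U)$ is affine, the hypercohomology of $\KK^\bullet(\star\A)$ is the cohomology of the weight zero part of $\Omega_R^\bullet\otimes M$, which is $H^\bullet(U,\V)$. Finally, reflexivity gives $H^0(\PP,\KK^p)=\Omega_R^p(\log\A;N)_0$.
\end{proof}

\begin{corollary}\label{cor-criterion}
Fix $s\geq1$. Suppose that
\[
H^q_\mm\big(\Omega^p(\log\A_x;N_x)\big)_0=0\quad\text{for all }p,q
\]
whenever $\rank(\A_x)\leq s$. Then the analytic Logarithmic Comparison Theorem holds for $N$ at all such $x$.
\end{corollary}

\begin{proof}
We use Lemma \ref{lem-model} and induction on $\rank(\A_x)$. In rank one, $H^1_\mm$ is the cokernel of \eqref{eqn-comparison}, so the two complexes agree in weight zero. In higher rank, Proposition \ref{prop-proj} applies to $N_x$ by induction. For $q\geq1$ the group $H^q(\PP,\KK^p)$ is the weight zero part of $H^{q+1}_\mm$, so the spectral sequence has a single row.
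\end{proof}

\subsection{Square Integrable Sections}

The next lemma is the vector bundle form of Nadel's vanishing theorem \cite{Nadel}.

\begin{lemma}\label{lem-L2}
Let $Y$ be a projective manifold with K\"ahler form $\kappa$, and let $Y^\circ\subseteq Y$ be a dense affine open set. Let $F$ be a Hermitian holomorphic bundle on $Y^\circ$ whose curvature is at least $\varepsilon\kappa\otimes\mathrm{Id}$ in the sense of Nakano, for some $\varepsilon>0$. Let $\mathscr S$ be the sheaf on $Y$ of holomorphic $F$-valued top forms on $Y^\circ$ that are locally square integrable on $Y$. Then $H^q(Y,\mathscr S)=0$ for $q\geq1$.
\end{lemma}

\begin{proof}
The manifold $Y^\circ$ and its intersections with small balls are Stein, so they carry complete K\"ahler metrics. By \cite[Th\'eor\`eme 4.1]{Demailly}, on each of them every $\bar\partial$-closed $F$-valued form of type $(\dim Y,q)$, $q\geq1$, that is $L^2$ for $\kappa$ has an $L^2$ primitive. So the $L^2$ Dolbeault complex is a fine resolution of $\mathscr S$, and its global sections are exact in positive degrees.
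\end{proof}

For the rest of this section $\A$ is central and essential, $n\geq2$, and $\V$ is unitary. Let $\Sigma\subseteq\PP$ be the singular locus of the projective arrangement. For $w\in\mathbb R$, let $\NN_w$ be the coherent sheaf on $\PP$ of weight $w$ sections of $N(\V)$, and put
\[
\FF^p_w=\big(\Omega^p_\PP(\log\A)\otimes\NN_w\big)^{\vee\vee}.
\]
Thus $\NN_{w+1}=\NN_w(1)$. By \eqref{eqn-split}, the complex of Proposition \ref{prop-proj} for the lattice $N(\V)f^{\ba}$ is
\begin{equation}\label{eqn-K}
\KK^\bullet=\FF_w^\bullet\oplus\FF_w^{\bullet-1},\qquad w=-\textstyle\sum_k a_k.
\end{equation}
Over $\PP(U)$ we give $\NN_w$ the norm $|s|/|x|^w$. Let $\JJ_w\subseteq\NN_w$ be the subsheaf of sections that are locally square integrable on $\PP$.

\begin{lemma}\label{lem-J}
The sheaf $\JJ_w$ is coherent and equals $\NN_w$ away from $\Sigma$. If $w>-n$, then $H^q(\PP,\JJ_w)=0$ for all $q\geq1$.
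\end{lemma}

\begin{proof}
At a smooth point of $\A$, square integrability means that the exponents exceed $-1$. So $\JJ_w=\NN_w$ there, and by reflexivity every square integrable section belongs to $\NN_w$. On a chart of $\PP$ we have $\JJ_w=\pi_\star(\omega_{Y/\PP}\otimes\mathscr V)$, where $\pi\colon Y\to\PP$ is a log resolution and $\mathscr V$ is the extension with exponents in $(-1,0]$. This gives coherence.

Locally on $\PP(U)$, the bundle $\NN_w$ has frames $t^wv_i$, with $t$ a linear form and the $v_i$ flat and orthonormal. Hence its curvature is $w$ times that of $\OO(1)$. Since $\omega_\PP=\OO(-n)$, we may apply Lemma \ref{lem-L2} to $F=\NN_w(n)$.
\end{proof}

We will use this through the following observation.

\begin{lemma}\label{lem-linear}
Let $n\leq4$ and $w>1-n$. Let $\JJ_{w-1}^{\oplus a}\to\JJ_w^{\oplus b}\to\mathscr H$ be maps of coherent sheaves, with $\mathscr H$ torsion free, that form a short exact sequence away from $\Sigma$. Then the image $\mathscr I$ of the second map has $H^1(\PP,\mathscr I)=H^2(\PP,\mathscr I)=0$.
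\end{lemma}

\begin{proof}
The kernel of the second map contains $\JJ_{w-1}^{\oplus a}$, with quotient supported on $\Sigma$. Since $\dim\Sigma\leq1$, Lemma \ref{lem-J} shows that this kernel has no cohomology in degrees two and higher. Now apply Lemma \ref{lem-J} to $\JJ_w$.
\end{proof}

\begin{example}\label{ex-DK}
Away from $\Sigma$ there is an exact sequence of bundles, as in \cite{DK}:
\[
0\to\OO(-1)^{d-n}\to\OO^{d-1}\to\Omega^1_\PP(\log\A)\to0.
\]
The second map sends $(c_k)$, with $\sum c_k=0$, to $\sum c_k\,d\log f_k$. The first sends a linear relation $\sum r_kf_k=0$ to $(r_kf_k)$. Let
\[
\mathscr I_w=\sum_{k,l}\JJ_w\cdot d\log(f_k/f_l)\subseteq\FF^1_w.
\]
Then $\FF^1_w/\mathscr I_w$ is supported on $\Sigma$. If $n\leq4$ and $w>1-n$, then $H^1(\mathscr I_w)=H^2(\mathscr I_w)=0$ by Lemma \ref{lem-linear}.
\end{example}

\section{The Logarithmic Comparison Theorems}

\subsection{The Shifted Case}

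\begin{proof}[Proof of Theorem \ref{thm-shift}]
\emph{Step 0}: Reductions.

The statement for a given $n$ implies the one in which the bounds $n$ and $n+1$ are increased. So Lemma \ref{lem-model} lets us assume that $\A$ is central and essential, and work in weight zero. If $n=1$ the logarithmic and meromorphic complexes agree in weight zero, so let $n\geq2$.

Only the summand of $\V$ that descends to $\PP(U)$ contributes to weight zero. We replace $\V$ by this summand and regard it on $\PP(U)$. Let $B^\bullet(c)$ be the summand $B^\bullet$ in \eqref{eqn-split} for the lattice $f^{-c}N(\V)$. It consists of the logarithmic forms on $\PP$ with exponents greater than $-c-1$.

We will construct complexes $C_j^\bullet$ of meromorphic forms, for $j\geq1$, such that the natural map $H^\bullet(C_j^\bullet)\to H^\bullet(\PP(U),\V)$ is an isomorphism and
\begin{equation}\label{eqn-sandwich}
C_j^\bullet\subseteq B^\bullet(j+n-1),\qquad B^\bullet(c)\subseteq C_{c+2}^\bullet.
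\end{equation}
For $c\geq n$ this gives
\[
C_1^\bullet\subseteq B^\bullet(c)\subseteq C_{c+2}^\bullet\subseteq B^\bullet(c+n+1).
\]
The first inclusion proves surjectivity. The other two show that a class of $B^\bullet(c)$ that vanishes on $\PP(U)$ already vanishes in $B^\bullet(c+n+1)$. The converse is clear.

\emph{Step 1}: The complexes $C_j^\bullet$.

Let $\pi\colon Y\to\PP$ be the wonderful model \cite{DCP}, with boundary $\Delta$. Its standard coordinates are ratios of the $f_k$, so the forms $d\log(f_k/f_l)$ generate $\Omega^1_Y(\log\Delta)$. We may assume that $f_1,\dots,f_n$ are independent. Let $\Gamma$ be the zero divisor of the section $\bigwedge_{k=2}^nd\log(f_k/f_1)$ of $\omega_Y(\Delta)$. It is supported on $\Delta$, and it has multiplicity zero or one along the strict transform of each $H_k$.

Let $\mathscr V$ be the extension of $\V$ to $Y$ with exponents in $(-1,0]$. Put
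\[
\mathscr L_j=\mathscr V(n\Gamma+j\pi^\star\A-\Delta),\qquad C_j^p=H^0\big(Y,\Omega^p_Y(\log\Delta)\otimes\mathscr L_j\big).
\]
The twisting divisor is effective, so no exponent of $\mathscr L_j$ is positive. By \cite[II.6.10]{Deligne}, the hypercohomology of $\Omega^\bullet_Y(\log\Delta)\otimes\mathscr L_j$ is $H^\bullet(\PP(U),\V)$. To conclude that $C_j^\bullet$ computes it, we show that the terms of this complex have no higher cohomology.

\emph{Step 2}: Vanishing.

Write $\mathscr E=\Omega^1_Y(\log\Delta)$. Since $\OO(\Gamma)=\det\mathscr E=\omega_Y(\Delta)$, we have
\[
\Omega^p_Y(\log\Delta)\otimes\mathscr L_j\simeq\omega_Y\otimes\mathscr V\otimes\big(\textstyle\bigwedge^p\mathscr E\otimes(\det\mathscr E)^{n-1}\big)\otimes\pi^\star\OO(jd).
\]
As $\mathscr E$ is globally generated, it is Griffiths semipositive. So $\mathscr E\otimes\det\mathscr E$ is Nakano semipositive by \cite{DemaillySkoda}. Nakano semipositivity passes to tensor products and to orthogonal holomorphic summands. Since $p\leq n-1$, the factor in large parentheses is Nakano semipositive.

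Choose an effective divisor $\Theta$ supported on $\Delta$ with $-\Theta$ relatively ample. Multiply the Fubini--Study metric of $\pi^\star\OO(jd)$ by $|s_\Theta|^{-2\varepsilon}$, where $s_\Theta$ is the canonical section of $\OO(\Theta)$. For a suitable metric on $\OO(\Theta)$ and small $\varepsilon>0$, the resulting curvature on $Y\setminus\Delta$ extends to a K\"ahler form on $Y$. The exponents of $\mathscr V$ lie in $(-1,0]$, so for small $\varepsilon$ the square integrable sections are exactly those of the displayed bundle. Lemma \ref{lem-L2} gives the vanishing.

\emph{Step 3}: The inclusions \eqref{eqn-sandwich}.

Along each $H_k$ the exponents of $\mathscr L_j$ exceed $-n-j$. This is the first inclusion.

For the second, let $s$ be a coefficient of a form in $B^p(c)$ with respect to local coordinates on $\PP$, and let $g$ be a local equation of $\A$. The exponents of $g^{c+2}s$ are positive. So, for small $\varepsilon>0$, the plurisubharmonic function $|g|^{-\varepsilon}|g^{c+2}s|$ is bounded near the smooth points of $\A$. It therefore extends across these points, and then across $\Sigma$, which has codimension at least two. In particular it is locally bounded.

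It follows that $\pi^\star(g^{c+2}s)$ has positive exponents along every component of $\Delta$. That is, $\pi^\star s$ is a section of $\mathscr V((c+2)\pi^\star\A-\Delta)\subseteq\mathscr L_{c+2}$.
\end{proof}

\subsection{The Case of Rank at Most Three}

\begin{proof}[Proof of Theorem \ref{thm-three}]
By Lemma \ref{lem-model} and Corollary \ref{cor-criterion}, it suffices to prove the vanishing of local cohomology in weight zero when $\A$ is central and essential and $n\leq3$.

\emph{Case 1}: $n=1$. The weights of $M/N(\V,\ba)$ are the numbers $\rho-i$, where $\rho\leq a_1<1$ is an exponent and $i\geq1$. None of them is zero.

For $n\geq2$, reflexivity gives $H^0_\mm=H^1_\mm=0$. By \eqref{eqn-twist} and \eqref{eqn-K}, applied to $\V f^{-\ba}$, it remains to show that $H^q(\PP,\FF_w^p)=0$ for $q\geq1$ and $w>-2$.

\emph{Case 2}: $n=2$. Here $\Sigma$ is empty, $\FF^0_w=\JJ_w$ and $\FF^1_w=\JJ_{w+d-2}$, with $d\geq2$. Apply Lemma \ref{lem-J}.

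\emph{Case 3}: $n=3$. Here $\Sigma$ is finite, so $\NN_w$ has no higher cohomology for $w>-3$. This settles $\FF_w^0=\NN_w$ and $\FF^2_w=\NN_{w+d-3}$. The quotient $\FF^1_w/\mathscr I_w$ has finite support, so Example \ref{ex-DK} settles $\FF^1_w$.
\end{proof}

\subsection{The Locally Free Case}

\begin{proof}[Proof of Theorem \ref{thm-free}]
The local model $N_x$ has a homogeneous basis whose weights $\rho_i$ are the eigenvalues in the statement. Hence
\[
H^q_\mm\big(\Omega^p(\log\A_x;N_x)\big)_0=\bigoplus_iH^q_\mm\big(\Omega^p(\log\A_x)\big)_{-\rho_i}.
\]
By reflexivity and Theorem \ref{thm-reg}, a nonzero summand requires $\rho_i$ to be an integer with $\rho_i\geq q\geq\min\{2,\rank(\A_x)\}$. This is excluded. Corollary \ref{cor-criterion} gives the analytic theorem, and Lemma \ref{lem-model} gives the algebraic theorem for central $\A$.

Now let $N$ be Fuchsian and let $\A$ be arbitrary. On the cone of $\A$ in $\C^{n+1}$, take the Fuchsian system with residues $A_k$ along the homogenized $H_k$ and with residue $-\sum A_k-j\cdot\mathrm{Id}$ along $\{x_0=0\}$. It is the pullback of $\nabla$, twisted by $x_0^{-j}$. For large integers $j$ it satisfies the hypothesis of the theorem, because at points of $\{x_0=0\}$ the eigenvalues have negative real part.

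Apply the central case and pass to the summand $B^\bullet$ of \eqref{eqn-split}. Restricting to $\{x_0=1\}$, we obtain a quasi-isomorphism $F_j^\bullet\hookrightarrow\Omega_R^\bullet\otimes M$. Here $F_j^\bullet$ consists of the forms in $\Omega_R^\bullet(\log\A;N)$ that become logarithmic at infinity after multiplication by the $j$-th power of a local equation of the hyperplane at infinity. The increasing union of the $F_j^\bullet$ is $\Omega_R^\bullet(\log\A;N)$.
\end{proof}

As in \cite[\S4.1]{Bath}, an argument of Torrelli \cite{Torrelli} turns comparison into generation.

\begin{corollary}\label{cor-D}
Let $N$ be as in Theorem \ref{thm-free}, or as in Theorem \ref{thm-three} with $\rank(\A)\leq3$. Then $f^{-1}N$ generates $\OO_X\otimes_RM$ as a $\mathscr D_X$-module.
\end{corollary}

\begin{proof}
Pass to a local model, and let $Q$ be the quotient of $M$ by the submodule that $f^{-1}N$ generates over the Weyl algebra. By induction on the rank, $Q$ is supported at the origin. The top de Rham cohomology of $M$ surjects onto that of $Q$. By the comparison theorem it is spanned by $\Omega_R^n(\log\A;N)=f^{-1}N\,dx$, which maps to zero. So $Q$ has no top de Rham cohomology, and Kashiwara's equivalence gives $Q=0$.
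\end{proof}

\section{Failure in Rank Four}

In this section $n=4$. We first show that $H^1(\PP^3,\NN_w)$ obstructs the comparison theorem. We then construct examples in which this group is nonzero for very large $w$.

\subsection{The Obstruction}

Join two hyperplanes of $\A$ if their intersection lies on a third. We call $\A$ \emph{linked} if the resulting graph is connected.

\begin{proposition}\label{prop-obstruction}
Let $\A\subseteq\C^4$ be central, essential and linked, and let $\V$ be unitary. Suppose that $H^1(\PP,\NN_w)\neq0$ for some $w\geq0$, and let $w_0$ be the largest such $w$. If all $a_k\leq0$ and $\sum a_k=-w_0$, then both Logarithmic Comparison Theorems fail for $N(\V)f^{\ba}$.
\end{proposition}

\begin{proof}
The number $w_0$ exists by Serre vanishing, since the weights lie in finitely many classes modulo $\Z$. Write $w=w_0$.

\emph{Step 1}: One-forms of negative weight.

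Let $\tau=\{u=v=0\}$ be an edge of rank two that lies on $d_\tau\geq3$ hyperplanes, and let $f_\tau$ be the product of their equations. The logarithmic form
\[
\omega_\tau=\frac{u\,dv-v\,du}{f_\tau}
\]
has weight $2-d_\tau<0$ and is killed by $\iota_\theta$. Let $S_\tau$ be the space of binary forms of degree $d_\tau-2$ in $u$ and $v$. Then $S_\tau\omega_\tau$ is the span of the $d\log(f_k/f_l)$ with $H_k,H_l\supseteq\tau$.

Since $\A$ is linked, the image of
\[
(\omega_\tau)_\tau\colon\bigoplus_\tau\OO(d_\tau-2)\to\Omega^1_\PP(\log\A)
\]
contains every $d\log(f_k/f_l)$. These forms generate the target at the normal crossing points of $\A$. At a point whose smallest edge is $\tau$, they generate it together with $\omega_\tau$, by Saito's criterion \cite{Saito}. So the map is surjective away from the finitely many points given by edges of rank three. Away from these points $\Omega^1_\PP(\log\A)$ is locally free, so $\FF_w^1=\Omega^1_\PP(\log\A)\otimes\NN_w$ there. Therefore the cokernel of
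\begin{equation}\label{eqn-generate}
(\omega_\tau)_\tau\colon\bigoplus_\tau\NN_{w+d_\tau-2}\to\FF^1_w
\end{equation}
has finite support.

\emph{Step 2}: We show that $H^1(\PP,\FF^1_w)=0$.

Let $\mathscr I_\tau$ be the image of $S_\tau\otimes\JJ_w\to\NN_{w+d_\tau-2}$, and let $\mathscr Q_\tau$ be the cokernel. Away from $\tau$ there is an exact sequence
\[
0\to\OO(-1)^{d_\tau-2}\to S_\tau\otimes\OO\to\OO(d_\tau-2)\to0.
\]
So $\mathscr Q_\tau$ is supported on $\Sigma$, and $H^2(\mathscr I_\tau)=0$ by Lemma \ref{lem-linear}. By the maximality of $w$ we have $H^1(\NN_{w+d_\tau-2})=0$. Hence $H^1(\mathscr Q_\tau)=0$.

Let $\mathscr I_w$ be as in Example \ref{ex-DK}. Since $\omega_\tau\mathscr I_\tau\subseteq\mathscr I_w$, the map \eqref{eqn-generate} induces a map $\bigoplus_\tau\mathscr Q_\tau\to\FF^1_w/\mathscr I_w$ whose cokernel has finite support. These sheaves are supported in dimension at most one, so $H^1(\FF^1_w/\mathscr I_w)=0$. As $H^1(\mathscr I_w)=0$, the claim follows.

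\emph{Step 3}: The spectral sequence.

By Theorem \ref{thm-three}, the analytic theorem holds for $N(\V)f^{\ba}$ away from the origin. So Proposition \ref{prop-proj} applies. In \eqref{eqn-K}, the differential of $\KK^0=\NN_w$ lands in the summand $\FF^1_w$. Step 2 therefore gives $E_2^{0,1}=H^1(\NN_w)\neq0$. Now consider the exact sequence
\[
0\to E_2^{1,0}\to H^1(U,\V f^{\ba})\to E_2^{0,1}\to E_2^{2,0}\to H^2(U,\V f^{\ba}).
\]
It shows that \eqref{eqn-comparison} cannot induce an isomorphism in both degree one and degree two. By Lemma \ref{lem-model}, the analytic theorem fails at the origin as well.
\end{proof}

\subsection{The Construction}

We use coordinates $x_1,x_2,y_1,y_2$ on $\C^4$. Fix integers $m\geq4$ and $h\geq2$, and put $e=\binom m2$. For $1\leq t\leq h$ and $1\leq i\leq m$, define
\[
\ell_t=y_1+ty_2,\qquad \alpha_{t,i}=\ell_t+2^ix_1+4^ix_2.
\]
For $i<j$ the difference
\[
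\beta_{ij}=\alpha_{t,i}-\alpha_{t,j}=(2^i-2^j)\big(x_1+(2^i+2^j)x_2\big)
\]
does not depend on $t$. The forms $\alpha_{t,i}$ and $\beta_{ij}$ are pairwise non-proportional. They define a central, essential and linked arrangement $\A$ with $d=hm+e$ hyperplanes. All the $\beta_{ij}$ vanish on the line $Z=\{x_1=x_2=0\}\subseteq\PP^3$.

Consider the Kummer cover defined by
\[
T=R[\xi_{t,i}]/(\xi_{t,i}^2-\alpha_{t,i}).
\]
The ring $T$ is a complete intersection and is smooth in codimension one, so it is normal. Because
\begin{equation}\label{eqn-unit}
(\xi_{t,i}+\xi_{t,j})(\xi_{t,i}-\xi_{t,j})=\beta_{ij},
\end{equation}
each $\xi_{t,i}+\xi_{t,j}$ is a unit of $T[1/f]$. Put
\[
G=\prod_{t=1}^h\prod_{i<j}(\xi_{t,i}+\xi_{t,j})^{1/2},\qquad M=T[1/f]\cdot Gf^{-1/2}.
\]
Differentiation of algebraic functions makes $M$ a regular connection on $U$. Let $\V$ be its local system. It has finite monodromy, and we give it the unitary metric whose square is the sum of the squared absolute values over the sheets of the cover. Its exponents lie in $\frac12\Z$, and $G$ has weight $he/4$.

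\begin{proposition}\label{prop-example}
Let $w=he/4-d/2-2$, and suppose that $w\geq0$. Then $H^1(\PP^3,\NN_w)\neq0$ for this $\V$.
\end{proposition}

\begin{proof}
The exponents of $N(\V)$ are $-\frac12$ and $0$. So $bGf^{-1/2}$ lies in $N(\V)$ if and only if $bG$ is bounded near the smooth points of $\A$, on every sheet. In particular $Gf^{-1/2}\in N(\V)$.

\emph{Step 1}: Restriction to a surface in the cover.

Let
\[
T'=\C[y_1,y_2][\eta_1,\dots,\eta_h]/(\eta_t^2-\ell_t).
\]
Like $T$, this ring is normal. The equations $x_1=x_2=0$ and $\xi_{t,i}=\eta_t$ embed $\Spec T'$ in $\Spec T$. We claim that if $bGf^{-1/2}\in N(\V)$, then $b$ is regular on $\Spec T$ at every point of $\Spec T'$ other than the origin.

At such a point at most one $\eta_t$ vanishes. The factors of $G^2$ belonging to the other values of $t$ are units there. By \eqref{eqn-unit}, $G^2$ locally divides $\prod_{i<j}\beta_{ij}$. The divisor of this product on $\Spec T$ is reduced, because the cover is unramified at the generic point of each $\{\beta_{ij}=0\}$. So $G^2$ vanishes to order at most one along each prime divisor through the point. Boundedness of $bG$ gives $2\operatorname{ord}(b)+\operatorname{ord}(G^2)\geq0$ along each of these divisors. Hence $\operatorname{ord}(b)\geq0$, and the claim follows from the normality of $T$.

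Since $T'$ is normal of dimension two, the restriction of $b$ to $\Spec T'$ lies in $T'$.

\emph{Step 2}: A negative quotient along $Z$.

Compose this restriction with the normalized trace $T'\to\C[y_1,y_2]$. We get an $R$-linear map
\[
\varphi\colon N(\V)\to R/(x_1,x_2),\qquad\varphi(Gf^{-1/2})=1.
\]
It is surjective, and it lowers weights by $he/4-d/2=w+2$. So it gives a surjection $\NN_w\to\OO_Z(-2)$.

\emph{Step 3}: This surjection kills $\JJ_w$.

Work near a general point of $Z$, on any sheet that meets $\Spec T'$. There the cover is \'etale, $G$ is a unit, and $|f|=O(|x|^e)$, where $x=(x_1,x_2)$. If $bGf^{-1/2}$ is square integrable, then $|b|^2|x|^{-e}$ is integrable. Since $e\geq4$, the function $|x|^{-e}$ is not integrable near the origin of $\C^2$. So $b$ vanishes along $Z$ on each such sheet. Hence the map $\JJ_w\to\OO_Z(-2)$ is zero at a general point of $Z$, and therefore zero.

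\emph{Step 4}: Conclusion.

We have maps
\[
H^1(\PP^3,\NN_w)\to H^1(\PP^3,\NN_w/\JJ_w)\to H^1(Z,\OO_Z(-2))=\C.
\]
The first is surjective by Lemma \ref{lem-J}. The second is surjective because $\NN_w/\JJ_w$ is supported in dimension at most one.
\end{proof}

\begin{example}
For $m=9$ and $h=5$ we have $e=36$, $d=81$ and $w=5/2$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm-fail}]
Take $h=m$. Then $he/4$ grows like $m^3/8$, while $d$ grows like $3m^2/2$. By Proposition \ref{prop-example}, for large $m$ the largest weight $w_0$ with $H^1(\NN_{w_0})\neq0$ satisfies
\[
\delta:=w_0-cd\geq c(c+1).
\]
The number $\delta$ is rational. Put $g=\lfloor\delta/(c+1)\rfloor+1$, so that $c\leq\delta/g<c+1$.

Enlarge $\A$ by $g$ further rational hyperplanes containing $Z$, and let $f$ now denote the equation of the enlarged arrangement. This arrangement is still linked. The monodromy of $\V$ around the new hyperplanes is trivial, so neither $N(\V)$ nor $w_0$ changes.

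Set $a_k=-c$ for the original hyperplanes and $a_k=-\delta/g$ for the new ones. Then $\sum a_k=-w_0$, so Proposition \ref{prop-obstruction} shows that both comparison theorems fail for $N(\V)f^{\ba}$. The exponents of this lattice are $-c$, $-c-\frac12$ and $-\delta/g$, and they all lie in $(-c-1,-c]$. Hence
\[
N(\V)f^{\ba}=f^{-c}N(\V f^{\ba}).
\]
Since $\ba$ is rational, $\V f^{\ba}$ has finite monodromy.
\end{proof}

\end{document}
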